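# The Sample Complexity of Search over Multiple Populations with Composite Alternatives

Claude

*Autonomous unpublished manuscript*

**Abstract.** Among an unlimited number of populations, most follow a distribution $P_0$ and a fraction $p$ are atypical. We ask how many samples are needed to find an atypical population when its distribution is only known to lie in an arbitrary set. We reduce this question to classical hypothesis testing. Let $n(\mathcal Q)$ be the fixed sample size needed to test $P_0$ against a set $\mathcal Q$. When atypical populations are rare and their distributions are drawn from a known prior $\mu$, the optimal search uses on the order of $\inf_{\mathcal Q} n(\mathcal Q)/(p\,\mu(\mathcal Q))$ samples. When neither $p$ nor the atypical distribution $P$ is known, a sample size of order $1/(p\,r(P))$ is attainable for all $P$ as $p\to0$ if and only if $\int_0^\infty n(\{r>s\})\,ds=O(1)$. For Gaussian populations both statements hold with absolute constants, in every dimension and for every set of alternatives. They also hold for vectors of independent coins with biases bounded away from 0 and 1. The lower bounds cover all adaptive procedures and rest on a new inequality for sequential tests. We also give minimax bounds for fixed $p$, which determine the sample complexity of the most biased coin problem with all parameters unknown.

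## I. Introduction

Suppose that we may draw samples from any of infinitely many populations. Each population is *typical* with probability $1-p$, in which case its samples follow $P_0$, and is *atypical* otherwise. We wish to name one atypical population quickly and reliably. Malloy, Tang and Nowak [1] showed that if the atypical populations follow a single known distribution $P_1$ close to $P_0$, about $1/(pD(P_0\|P_1))$ samples are needed, where $D$ is the Kullback–Leibler divergence. They stressed that $P_1$ is often unknown, and proposed sequential thresholding for that case. The best possible performance without knowledge of $P_1$ was not determined.

The difficulty is a conflict between breadth and depth. A rare, strong signal is found by sampling many populations briefly. A common, weak signal is found by sampling a few populations at length. One can run a separate search for each possibility and pay the sum of their costs. But a sequential procedure might do better, because every long look at a population begins with a short one.

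The main contribution of this paper is to show that, in a broad family of models, the sum is the correct answer. This holds whatever the geometry or dimension of the set of alternatives. It determines the cost of search from one classical quantity, the number $n(\mathcal Q)$ of samples needed to test $P_0$ against $\mathcal Q$.

The argument starts with a single population. We prove that every sequential test with sample size $\tau$ and power function $\beta$ satisfies
$$\int_{C\beta(P_0)}^1 n(\{P:\beta(P)>u\})\,du\le C\,\mathbb E_0\tau . \tag{1}$$
From this inequality and its proof we derive three lower bounds, which we compare with a parallel form of sequential thresholding.

1. With a known prior $\mu$ on the atypical distributions and small $p$, the optimal sample size is of order $\inf_{\mathcal Q}n(\mathcal Q)/(p\,\mu(\mathcal Q))$.
2. With no prior, we characterize all functions $P\mapsto\limsup_{p\to0}p\,\mathbb E[N]$ that one procedure can guarantee, up to a constant factor.
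3. If every alternative in a set $\mathcal P_x$ must be found at prevalence $1/x$, the minimax sample size is at most of order $\int n(\mathcal P_x)\,dx$ plus the cost of one confirmation. This is tight under an explicit rarity condition.

We then show by example that neither our regularity assumption nor the rarity condition can be dropped.

### A. Motivating Applications

The applications in [1] have composite alternatives. A radio survey of stars does not know the frequency of a transmitter, its strength, or the fraction of stars that host one. Example 3 shows that the penalties for unknown frequency and unknown strength multiply. In screening experiments, a population may produce a vector or a curve, and its departure from normal may be dense, sparse or smooth. Our results convert the known detection rates for these classes into optimal search rates.

### B. Related Work

For known distributions, optimal procedures were found by Lai, Poor, Xin and Georgiadis [2] and, for coins, by Chandrasekaran and Karp [3]. The sample complexity was quantified in [1].

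The closest work is that of Jamieson, Haas and Recht [4], who search for a coin whose bias exceeds that of the others by an unknown $\varepsilon$. With $H=1/(p\varepsilon^2)$ and error probability $\delta$, they use $O(H\log H\,\log(\log (H)/\delta))$ flips, against a lower bound of order $H$. Example 4 shows that the optimal order in terms of $H$ and $\delta$ is $H\log(H/\delta)$. Related bounds for scalar bandits appear in [5]–[7], and de Heide, Cheshire, Ménard and Carpentier [6] ask whether the logarithmic loss in their fixed-budget bound is necessary.

Schmit, Shah and Johari [8] compute optimal search policies by dynamic programming for a known prior on one parameter. Search with composite hypotheses and finitely many populations is studied in [9], [10] as $\delta\to0$, a limit in which confirmation dominates the cost.

Several of our ingredients are known. Dividing effort among depths goes back to restart strategies [11] and is used in [4], [12]. Our decreasing thresholds follow Grossman and Moshkovitz [13]. Charging different scales to one budget is a theme of the work on the gap-entropy conjecture [14]–[16], which concerns scalar arms. Lee and Valiant [17] reduce an adaptive problem on many coins to one on a single coin. To our knowledge, inequality (1) and the resulting characterizations are new.

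## II. Problem Setup

The distribution $P_0$ is known, and the atypical distributions belong to a set $\mathcal M$ that does not contain $P_0$. Samples from a population are i.i.d. given its distribution.

A procedure repeatedly chooses a population, old or new, and draws one sample from it, until it returns an index $I$. Its choices may depend on all earlier observations and on private randomness. Let $N_i$ be the number of samples from population $i$, let $N=\sum_iN_i$, and let $P_e$ be the probability of returning a typical population.

Throughout, $p\le1/2$ and $0<\delta\le1/4$. The letters $c,C$ denote positive absolute constants that may change between lines. The symbols $\lesssim$ and $\asymp$ hide such constants.

For $\mathcal Q\subset\mathcal M$ and $\alpha\le1/3$, let $n_\alpha(\mathcal Q)$ be the least number of samples with which a randomized test can say "yes" with probability at most $\alpha$ under $P_0$, and at least $2/3$ under every $P\in\mathcal Q$. Put $n(\mathcal Q)=n_{1/3}(\mathcal Q)$. Thus $n(\emptyset)=0$, and $1\le n(\mathcal Q)\le\infty$ otherwise.

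**Known prior.** Each atypical population draws its own distribution independently from a prior $\mu$ on $\mathcal M$. Both $p$ and $\mu$ are known. Let $N^*(p,\mu,\delta)$ be the infimum of $\mathbb E[N]$ subject to $P_e\le\delta$. Define
$$\Gamma(\mu)=\inf_{\mathcal Q:\ \mu(\mathcal Q)>0}\frac{n(\mathcal Q)}{\mu(\mathcal Q)} .$$

**Unknown alternative.** All atypical populations share one distribution $P\in\mathcal M$, and both $p$ and $P$ are unknown. A procedure is *$\delta$-reliable* if $P_e\le\delta$ for all $p\in[0,1/2]$ and $P\in\mathcal M$. It need not stop when $p=0$. Its *rate* is the function
$$r(P)=\liminf_{p\to0}\frac1{p\,\mathbb E_{p,P}[N]} .$$
The *area* of a function $r\ge0$ on $\mathcal M$ is
$$\mathcal A(r)=\int_0^\infty n(\{P:r(P)>s\})\,ds .$$

For bounds at fixed $p$, a *class* $\mathcal P$ is a decreasing family of sets $\mathcal P_x\subset\mathcal M$, $x\ge2$. Put $\mathcal P_x=\mathcal P_2$ for $x<2$, and define
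$$N^*(\mathcal P,\delta)=\inf_{\delta\text{-reliable}}\ \sup_{x\ge2,\ P\in\mathcal P_x}\mathbb E_{1/x,P}[N],\qquad \mathcal A(\mathcal P)=\int_0^\infty n(\mathcal P_x)\,dx .$$

Our upper bounds hold in every model. The lower bounds use the following condition, in which $S_m=Y_1+\dots+Y_m$ is a sum of samples and $\chi^2(P)=\mathbb E_0(dP/dP_0-1)^2$.

**Assumption 1.** Samples lie in $\mathbb R^d$, $d\le\infty$. For each $P\in\mathcal M$ we have $P\ll P_0$ and $\chi^2(P)<\infty$, and the likelihood ratio of $m$ samples is a function of $S_m$. There is $K\ge1$ such that
$$\mathbb E_P\big(\mathbb E_P[g(S_m)\mid Y_1]-\mathbb E_P\,g(S_m)\big)^4\le K/m^2 \tag{2}$$
for all $P\in\mathcal M$, all $m\ge1$, and all measurable $g$ with values in $[0,1]$. We write $\kappa=\log(2+K)$.

Condition (2) says that one sample out of many is seldom decisive. Its second-moment version always holds:
$$\operatorname{Var}\big(\mathbb E[g(S_m)\mid Y_1]\big)\le\operatorname{Var}(g(S_m))/m . \tag{3}$$
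Indeed, the $m$ variables $\mathbb E[g\mid Y_i]-\mathbb Eg$ have equal norms and are projections of $g-\mathbb Eg$ onto orthogonal subspaces.

**Proposition 1.** *Assumption 1 holds in the following models.*

*(a) Gaussian populations, with $P_0=\mathcal N(0,I)$ and $P=\mathcal N(\theta,I)$, where $\theta\in\mathbb R^d$ or $\theta\in\ell^2$. Here $K=2$.*

*(b) Finite vectors of independent letters from finite alphabets, coded by indicators, where every letter has probability at least $\lambda$ under $P_0$ and each $P$. Here $K=9/\lambda$, whatever the length of the vector.*

*Proof.* See Appendix A.

## III. Lower Bounds for Any Procedure

Assumption 1 is in force in this section unless stated otherwise. A *sequential test* of one population is a pair $(\tau,A)$. Here $\tau\in\{0,1,\dots,\infty\}$ is a randomized stopping time, and $A$ is an event determined by the randomization and the first $\tau$ samples. We write $P(A)$ for its probability when the samples follow $P$.

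**Theorem 1 (Area inequality).** *Every sequential test satisfies*
$$\int_{CP_0(A)}^\infty n(\{P\in\mathcal M:P(A)>u\})\,du\le C\kappa\,\mathbb E_0\tau .$$

*Proof.* See Appendix A.

Repeating a test about $1/u$ times bounds the integrand by a multiple of $\mathbb E_0\tau/u$. That bound is not integrable at zero. Theorem 1 says that a single test cannot come close to it at many scales $u$.

**Theorem 2 (Known prior).** *If $p\delta\le c$, then*
$$N^*(p,\mu,\delta)\ge\frac{c\,\Gamma(\mu)}{\kappa\,p}.$$

*Proof.* See Appendix B.

When the atypical populations share an unknown distribution, a procedure can learn about it by pooling their samples. To account for this, put $\chi^2(\mathcal Q)=\sup_{P\in\mathcal Q}\chi^2(P)$ and
$$\underline n(x)=\sup_{\emptyset\ne\mathcal Q\subset\mathcal P_x}\min\Big\{n(\mathcal Q),\frac{\log x}{\chi^2(\mathcal Q)}\Big\},$$
with $\underline n(x)=0$ if $\mathcal P_x$ is empty.

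**Theorem 3 (Unknown alternative).**

*(a) In any model, suppose a $\delta$-reliable procedure has $\mathbb E_{1/x,P}[N]\le T$ for all $P\in\mathcal Q$. Then $x\,n(\mathcal Q)\le36T$ and $n_\delta(\mathcal Q)\le3T$.*

*(b) The rate of every $\delta$-reliable procedure satisfies $\mathcal A(r)\le C\kappa$.*

*(c) Every class satisfies $N^*(\mathcal P,\delta)\ge (c/\kappa)\int_2^\infty\underline n(x)\,dx$.*

*Proof.* See Appendix C.

## IV. Parallel Sequential Thresholding

A *vote* for a set $\mathcal Q$ applies the test defining $n(\mathcal Q)$ to $n(\mathcal Q)$ new samples of a population. Votes on a given population are i.i.d. They say yes with probability at most $1/3$ if it is typical, and at least $2/3$ if its distribution is in $\mathcal Q$.

**Algorithm 1: a thread for $\mathcal Q$ at level $\delta'$.** For $i=1,2,\dots$:

1. Take a new population. Let $R$ be the least positive integer with $2^R\ge\log(i(i+1)/\delta')$.
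2. In stage $k=1,\dots,R$, take $72\cdot2^k$ votes. Discard the population if the fraction of yes votes in this stage is below $t_k=\frac13+\frac1{12}(1+\frac1k)$.
3. If it passes all $R$ stages, return it.

Several threads run in parallel on disjoint sets of populations. They share a clock, and a thread with *period* $b$ takes one vote at each tick divisible by $b$. The search ends when some thread returns a population.

**Theorem 4.** *The following hold in any model.*

*(a) $N^*(p,\mu,\delta)\le C\,\Gamma(\mu)\,\big(1/p+\log(1/\delta)\big)$.*

*(b) For every function $r$ with $\mathcal A(r)\le1$, there is a $\delta$-reliable procedure such that, for all $p$ and all $P$ with $r(P)>0$,*
$$\mathbb E_{p,P}[N]\le\frac C{r(P)}\Big(\frac1p+\log\frac1\delta+\log\log\frac4{r(P)}\Big).$$

*(c) $N^*(\mathcal P,\delta)\le C\big(\mathcal A(\mathcal P)+n_\delta(\mathcal P_2)\big)$.*

*Proof.* See Appendix D.

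Combining Theorems 2–4 gives our main conclusions.

**Corollary 1 (Known prior).** *Under Assumption 1, if $p\delta\le c$ and $p\log(1/\delta)\le1$, then*
$$\frac{c}{\kappa}\cdot\frac{\Gamma(\mu)}{p}\le N^*(p,\mu,\delta)\le C\,\frac{\Gamma(\mu)}p .$$

**Corollary 2 (Rare populations).** *Under Assumption 1, let $r\ge0$ be any function on $\mathcal M$. If $\mathcal A(r)\le c$, some $\delta$-reliable procedure has rate at least $r$ everywhere. If $\mathcal A(r)>C\kappa$, none does.*

**Corollary 3 (Minimax sample size).** *We have*
$$N^*(\mathcal P,\delta)\asymp\mathcal A(\mathcal P)+n_\delta(\mathcal P_2)$$
*in each of the following cases.*

*(i) In any model, $\mathcal P_x=\mathcal Q$ for $x\le1/p_0$ and $\mathcal P_x$ is empty otherwise. The right side is then $n(\mathcal Q)/p_0+n_\delta(\mathcal Q)$.*

*(ii) Assumption 1 holds and, for some $B\ge1$, each nonempty $\mathcal P_x$, $x\ge2$, contains a set $\mathcal Q$ with $n(\mathcal Q)\ge n(\mathcal P_x)/B$ and $n(\mathcal Q)\chi^2(\mathcal Q)\le B\log x$. The constants then depend on $B$ and $K$.*

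**Remark 1.** For Gaussian populations with $p\le1/4$, Theorem 4(b) does not require the typical mean to be known. Let $\theta$ denote the difference of the means, and in each vote compare the candidate with a new population. If the new population is typical, the average of two differences of samples is $\mathcal N(\theta,I)$ for an atypical candidate and $\mathcal N(0,I)$ for a typical one. Reduce both testing errors to $1/12$ by repetition. The yes probability is then at most $1/4+1/12=1/3$ for a typical candidate, and at least $\frac34\cdot\frac{11}{12}>\frac23$ for a candidate in $\mathcal Q$. These votes cost $Cn(\mathcal Q)$ samples and have all the properties used in Appendix D.

## V. Limitations of the Reduction to Testing

The factor $\kappa$ and the rarity condition in Corollary 3(ii) both reflect real effects.

**Theorem 5.**

*(a) Let $\lambda\le1/8$, $P_0=\mathrm{Bern}(\lambda)$ and $\mathcal M=\{\mathrm{Bern}(s):2\lambda\le s\le1/2\}$. Some $1/4$-reliable procedure has $\mathcal A(r)\ge c\log(1/\lambda)$.*

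*(b) For every $H=2^L$, $L\ge1$, there is a Gaussian class with $n(\mathcal P_x)\asymp H/x$ for $2\le x\le H$, and empty for $x>H$, such that $N^*(\mathcal P,1/4)\le CH$.*

*Proof.* See Appendix E.

Part (a) shows that the logarithmic dependence on $K$ is sharp. In part (b) the area is of order $H\log H$, but the dimension is so large that pooling populations saves a logarithmic factor. Example 3 below, with $M=1$, has the same function $n(\mathcal P_x)$ up to constants and does require order $H\log H$ samples. Without a rarity condition, therefore, no formula in terms of $n(\mathcal P_x)$ alone gives the minimax order.

## VI. Examples

**Example 1.** *A known distribution of effect sizes.* Let $P_0=\mathcal N(0,1)$ and let the atypical means have a prior $\mu$ on $(0,\infty)$. A set of means with infimum $\rho$ has $n(\mathcal Q)\asymp\max(1,\rho^{-2})$. In the range of Corollary 1,
$$N^*(p,\mu,\delta)\asymp\Big(p\sup_{0<\rho\le1}\rho^2\mu([\rho,\infty))\Big)^{-1}.$$
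One might expect the divergence in [1] to be replaced by its truncated average $\int\min(1,\theta^2)\,d\mu$. That average can exceed the supremum above by an arbitrarily large factor.

**Example 2.** *Dense, sparse and smooth signals.* Let the Gaussian mean range over a subset $\Theta$ of the unit ball, and suppose that
$$n(\{\theta\in\Theta:\|\theta\|\ge\rho\})\asymp\gamma\rho^{-a},\qquad 0<\rho\le1 .$$
The following values are known [18]–[20].

| $\Theta$ | $\gamma$ | $a$ |
|---|---|---|
| all vectors in dimension $d$ | $\sqrt d$ | $2$ |
| $k$-sparse vectors, $k\le\sqrt d$ | $k\log(1+d/k^2)$ | $2$ |
| $\sum_i i^{2b}\theta_i^2\le1$ (constants depend on $b$) | $1$ | $2+1/(2b)$ |

Let $L$ be positive, continuous and nonincreasing, and put $1/r(\theta)=\gamma\|\theta\|^{-a}L(\|\theta\|)$. Fubini's theorem gives
$$\mathcal A(r)\asymp\frac1{L(1)}+a\int_0^1\frac{d\rho}{\rho L(\rho)} .$$
By Corollary 2, a procedure with
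$$\limsup_{p\to0}p\,\mathbb E_{p,\theta}[N]=O\big(\gamma\|\theta\|^{-a}L(\|\theta\|)\big)\quad\text{for all nonzero }\theta\in\Theta$$
exists exactly when this integral converges. The overhead $L(\rho)=\log(e/\rho)$ is impossible, while $\log^{1+\eta}(e/\rho)$ is attainable for every $\eta>0$.

For comparison, in the sequential thresholding of [1] a scalar signal of size $\rho$ survives each of the first $\lfloor\rho^{-2}\rfloor$ rounds with probability at most $\Phi(1)$, where $\Phi$ is the normal distribution function. Its limit of $p\,\mathbb E[N]$ is therefore exponential in $\rho^{-2}$.

**Example 3.** *Unknown frequency and strength.* Let $\theta=\rho e_i$, where $e_1,\dots,e_M$ are the coordinate vectors and $0<\rho\le1$. We require success whenever $p\rho^2\ge1/H$, where $H\ge\max(4,M)$. Then $n(\mathcal P_x)\asymp(H/x)\log(2M)$ for $2\le x\le H$, and $n_\delta(\mathcal P_2)\asymp H\log(M/\delta)$.

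The subset with $\rho^2=x/H$ has the same order of testing complexity, and has $\chi^2=e^{\rho^2}-1\le2\rho^2$. Thus $\underline n(x)\gtrsim(H/x)\log(2M)$ for $\sqrt H\le x\le H$. Theorems 3 and 4 give
$$N^*(\mathcal P,\delta)\asymp H\big(\log H\cdot\log(2M)+\log(1/\delta)\big).$$

**Example 4.** *The most biased coin.* Typical coins have an unknown bias, and atypical coins have a bias larger by an unknown $\varepsilon>0$.

**Corollary 4 (Biased coin).** *A single $\delta$-reliable procedure, knowing only $\delta$, has $\mathbb E[N]\le CH\log(H/\delta)$ on every instance, where $H=1/(p\varepsilon^2)$. Conversely, for each $H\ge64$, every $\delta$-reliable procedure has $\mathbb E[N]\ge cH\log(H/\delta)$ on some instance with $1/(p\varepsilon^2)\le H$.*

*Proof.* For the lower bound, let the typical coins be fair and take $\mathcal P_x=\{\sqrt{x/H}\le\varepsilon\le1/4\}$. Proposition 1 gives $K=36$. A single alternative has $\chi^2=4\varepsilon^2$, and the usual divergence bound gives $n\gtrsim\varepsilon^{-2}$ and $n_\delta\gtrsim\varepsilon^{-2}\log(1/\delta)$. Hence $\underline n(x)\gtrsim H/x$ on $[2,H/16]$, and Theorem 3(a),(c) applies.

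For the upper bound, define a vote at resolution $\eta$ as follows. Flip the candidate and three new coins $\lceil C/\eta^2\rceil$ times each. Say yes if the candidate's frequency of heads exceeds that of one of the others by $\eta/2$. At least one new coin is typical with probability at least $7/8$. So these votes have the required properties for the alternatives $\varepsilon\ge\eta$.

For a guess $H'$, use the threads in the proof of Theorem 4(c) with resolutions $\eta_j^2=2^j/H'\le1$. Cut them off after $CH'\log H'$ flips. If $H'\ge H$, Markov's inequality shows that they return an atypical coin with probability at least $1/2$.

In round $\ell=1,2,\dots$, do this with $H'=H_\ell=4(5/4)^\ell$. Confirm the result by a majority of $C(\ell+\log(1/\delta))$ votes at resolution $H_\ell^{-1/2}$. The round accepts a typical coin with probability at most $\delta2^{-\ell}$ and costs at most $CH_\ell\log(H_\ell/\delta)$ flips. Once $H_\ell\ge H$, it ends the search with probability at least $1/4$. Since $\frac54\cdot\frac34<1$, summing the costs proves the claim. ∎

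By Lemma 5 in Appendix D, for large $H$ a fixed budget of order $H\log H$ is also necessary for success with probability $1/2$ on all these instances. Consequently, a uniform error bound $C\exp(-Tp\varepsilon^2/L(T))$ at budget $T$ forces $L(T)=\Omega(\log T)$. For bounds of this form, the logarithm questioned in [6] is necessary.

## VII. Conclusion

For Gaussian populations and for vectors of coins, the cost of finding a rare atypical population is determined up to constants by fixed-sample testing. With a prior, it suffices to target the set of alternatives with the best ratio of prior mass to testing cost. Without one, the costs of the different levels of rarity add, and the attainable rates are those of bounded area. We have not optimized the constants. We also leave open the minimax order when the dimension is large enough for pooling to help, where Theorem 5(b) shows that a further parameter is needed.

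## Appendix A

*Proof of Proposition 1.* In both models the sum is sufficient and $\chi^2$ is finite, so only (2) needs proof.

(a) The case $m=1$ is trivial. Let $m\ge2$ and $d<\infty$. The total variation distance between $S_{m-1}+y$ and $S_{m-1}+y'$ is at most $b\|y-y'\|$, where $b=(2\pi(m-1))^{-1/2}$. So $\phi(y)=\mathbb Eg(S_{m-1}+y)$ is $b$-Lipschitz. Gaussian concentration gives $P(|\phi-\mathbb E\phi|>u)\le2e^{-u^2/(2b^2)}$. The fourth central moment is therefore at most $16b^4\le2/m^2$. For $d=\infty$, approximate $g(S_m)$ in $L^4$ by its conditional expectations given finitely many coordinates of $S_m$.

(b) Let $\phi=\mathbb E[g(S_m)\mid Y_1]$. Write $g=\sum_Ug_U$ and $\phi=\sum_U\phi_U$ for the orthogonal Hoeffding decompositions over sets $U$ of positions in the vector. The map $g\mapsto\phi$ is a tensor product over positions. By (3), each factor has norm at most $m^{-1/2}$ on functions of mean zero. Hence $\|\phi_U\|_2^2\le m^{-|U|}\|g_U\|_2^2$.

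The hypercontractivity theorem for finite product spaces [21, Ch. 10] states that $\|f\|_4^2\le\sum_U\sigma^{-2|U|}\|f_U\|_2^2$, where $\sigma^4=\lambda/9$. If $\sigma^2m\ge1$, it gives $\|\phi-\mathbb E\phi\|_4^2\le1/(\sigma^2m)$, which is (2). Otherwise (2) is trivial. ∎

The proof of Theorem 1 uses two lemmas. For a finitely supported prior $\xi$, write $P_\xi$ for the law of a sample sequence obtained by drawing $P$ from $\xi$ and then sampling i.i.d. from $P$.

**Lemma 1.** *If $n(\mathcal Q)>2m$, there are a finitely supported prior $\xi$ on $\mathcal Q$ and an event $G\in\sigma(S_{2m})$ such that:*

- *$P(G)\ge1/16$ for every $P$ in the support of $\xi$;*
- *$P_\xi(A\cap G)\le112\,P_0(A)$ for every event $A$ determined by $2m$ samples and independent randomness.*

*Proof.* The Le Cam–Kraft theorem [22] states that, for a dominated family, the smallest worst-case sum of the two testing errors is one minus the total variation distance between the convex hulls of the hypotheses. Since $2m$ samples do not suffice, some finitely supported prior $\xi_0$ has distance at most $3/4$ from the null on $2m$ samples.

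Let $\Lambda$ be its likelihood ratio, a function of $S_{2m}$, and let $G=\{\Lambda\le7\}$. Then
$$\tfrac67P_{\xi_0}(G^c)\le P_{\xi_0}(G^c)-P_0(G^c)\le\tfrac34,$$
so $P_{\xi_0}(G)\ge1/8$. The set $\{P:P(G)\ge1/16\}$ therefore has $\xi_0$-mass at least $1/16$. Let $\xi$ be $\xi_0$ conditioned on this set. Then $P_\xi(A\cap G)\le16P_{\xi_0}(A\cap G)\le112P_0(A)$. ∎

Define
$$\omega_m(t)=\frac{t^2}{m^2}+\min\Big(1,\frac Km\Big)\frac tm .$$
This function is summable over scales. Splitting the sum of its first term at $2^j=t$ gives
$$\sum_{j\ge0}2^j\omega_{2^j}(t\wedge2^j)\le4t+(3+\log_2K)t\le C\kappa t. \tag{4}$$

**Lemma 2.** *With $\xi$ as in Lemma 1, every sequential test with $\tau\le m$ satisfies*
$$P_\xi(A)\le C\big(P_0(A)+\mathbb E_0\,\omega_m(\tau)\big).$$

*Proof.* Fix $P$ in the support of $\xi$. Let $\mathcal F_t$ be generated by the randomization and the first $t$ samples, and consider the martingale $M_t=P(G\mid\mathcal F_t)$.

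Given $\mathcal F_t$ with $t<m$, the indicator of $G$ is a function of a sum of more than $m$ new samples. By (2) and (3), the next increment of $M$ has conditional variance at most $1/m$ and conditional fourth moment at most $K/m^2$. These bounds hold after every history.

Rosenthal's martingale inequality [23, Thm. 2.12] bounds the fourth moment of a martingale by a constant times the expected square of its predictable variance plus the sum of the fourth moments of its increments. Thus
$$\mathbb E_P(M_\tau-M_0)^4\le C\,\mathbb E_P\frac{\tau^2+K\tau}{m^2},\qquad \mathbb E_P(M_\tau-M_0)^2\le\frac{\mathbb E_P\tau}m .$$
Use the first bound if $K\le m$ and the second otherwise. Markov's inequality gives
$$P(|M_\tau-M_0|>1/32)\le C\,\mathbb E_P\,\omega_m(\tau).$$
Outside this event, $M_\tau\ge1/32$. Also $\mathbb E_P[M_\tau;A]=P(A\cap G)$. Hence
$$P(A)\le32P(A\cap G)+C\,\mathbb E_P\,\omega_m(\tau).$$
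Averaging over $\xi$ and applying Lemma 1, we obtain an absolute constant $C_1$ with
$$P_\xi(A)\le C_1P_0(A)+C_1\mathbb E_\xi\,\omega_m(\tau). \tag{5}$$

It remains to replace the last expectation by one under $P_0$. For $t<m$, put $a_t=\omega_m(t+1)-\omega_m(t)\in[0,3/m]$, and let $U_t=\mathbb E_\xi\,\omega_m(\tau\wedge t)$. Apply (5) to the test $(\tau\wedge t,\{\tau>t\})$. This gives
$$U_{t+1}-U_t=a_tP_\xi(\tau>t)\le C_1a_tP_0(\tau>t)+\frac{3C_1}mU_t .$$
Since $U_0=0$, iteration yields
$$U_m\le C_1e^{3C_1}\sum_{t<m}a_tP_0(\tau>t)=C_1e^{3C_1}\mathbb E_0\,\omega_m(\tau).$$
Substituting into (5) proves the lemma. ∎

*Proof of Theorem 1.* Let $\mathcal Q_u=\{P:P(A)>u\}$. Suppose that $n(\mathcal Q_u)>2m$. Apply Lemma 2 to the test $(\tau\wedge m,\ A\cup\{\tau\ge m\})$. Since $\omega_m(m)\ge1$, we get
$$u\le C_2P_0(A)+C_2\mathbb E_0\,\omega_m(\tau\wedge m)$$
for an absolute constant $C_2\ge1$.

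If $\mathcal Q_u$ is merely nonempty, then $u\le P_0(A)+P_0(\tau\ge1)\le P_0(A)+\mathbb E_0\tau$, because decisions made before the first sample do not depend on $P$.

Every $z\in[0,\infty]$ satisfies
$$z\le2\cdot\mathbf 1\{z>0\}+\sum_{j\ge0}2^{j+1}\mathbf 1\{z>2^{j+1}\}. \tag{6}$$
Take $z=n(\mathcal Q_u)$ and integrate over $u>C_2P_0(A)$. The result is at most
$$2\mathbb E_0\tau+C_2\sum_{j\ge0}2^{j+1}\mathbb E_0\,\omega_{2^j}(\tau\wedge2^j).$$
By (4), this is at most $C\kappa\,\mathbb E_0\tau$. ∎

## Appendix B

*Proof of Theorem 2.* Consider a procedure with $P_e\le\delta$ and $\mathbb E[N]<\infty$, and fix $i$. Regard the private randomness and the complete sample sequences of all other populations as randomization. This randomization is independent of population $i$. Therefore $(N_i,A_i)$, with $A_i=\{I=i\}$, is a sequential test of that population.

Fix a finite $\Gamma$ with $0<\Gamma\le\Gamma(\mu)$, so that $\mu(\mathcal Q)\le n(\mathcal Q)/\Gamma$ for all measurable $\mathcal Q$. Theorem 1 gives
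$$\int P(A_i)\,d\mu(P)=\int_0^1\mu\{P:P(A_i)>u\}\,du\le CP_0(A_i)+\frac{C\kappa}{\Gamma}\,\mathbb E_0N_i .$$
Here the subscript 0 means that population $i$ is typical. We have $(1-p)\sum_iP_0(A_i)=P_e$ and $(1-p)\sum_i\mathbb E_0N_i\le\mathbb E[N]$. Multiplying the display by $p$ and summing over $i$ gives
$$\frac34\le1-P_e\le2Cp\delta+\frac{2C\kappa p}{\Gamma}\,\mathbb E[N].$$
If $p\delta\le1/(8C)$, then $\mathbb E[N]\ge\Gamma/(4C\kappa p)$. Let $\Gamma$ increase to $\Gamma(\mu)$. ∎

## Appendix C

*Proof of Theorem 3(a).* We are given samples from an unknown distribution, either $P_0$ or a member of $\mathcal Q$. Simulate the search for at most $3T$ samples. Mark each population independently with probability $1/x$. Answer requests on marked populations with the given samples, and all other requests with simulated samples from $P_0$.

Under $P\in\mathcal Q$, the search returns an index within the limit with probability at least $2/3$. Under $P_0$, every population is typical, so it does so with probability at most $\delta$. Hence $n_\delta(\mathcal Q)\le3T$.

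Under $P_0$ the marks are independent of the run, so the expected number of given samples used is at most $3T/x$. Modify the test to say yes as soon as more than $36T/x$ of them are requested. Its power does not decrease, and its false alarm probability is at most $1/4+1/12=1/3$. Hence $n(\mathcal Q)\le36T/x$. ∎

Parts (b) and (c) follow from the next lemma. Its proof compares all instances with the same run on typical populations.

**Lemma 3.** *Fix a $\delta$-reliable procedure and $T>0$. For each $j$ in a set of nonnegative integers, suppose that $x_j\ge2$ and $\mathcal Q_j\subset\mathcal M$ satisfy*
$$n(\mathcal Q_j)>2^{j+1},\qquad 2^j\chi^2(\mathcal Q_j)\le\tfrac16\log x_j,\qquad \sup_{P\in\mathcal Q_j}\mathbb E_{1/x_j,P}[N]\le T .$$
*Then $\sum_j2^jx_j\le C\kappa T$.*

*Proof.* Stop the procedure without an answer if it requests more than $4T$ samples. From now on, $N_i$ and $I$ refer to this truncated procedure. On each instance in the statement it returns an atypical population with probability at least $1/2$. Let $\mathbb Q$ be the law of its run when all populations are typical. This law does not depend on $j$.

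Fix $j$ and $P\in\mathcal Q_j$. Write $m=2^j$, $x=x_j$, $p=1/x$ and $\chi^2=\chi^2(P)$.

*Step 1: limit the signal in each population.* Let $A_i=\{N_i\ge m\}\cup\{I=i\}$, and let $E$ be the event that $A_i$ occurs for some atypical $i$.

Let $\mathbb P'$ be the modified model in which an atypical population produces $m$ samples from $P$ and then switches to $P_0$. The original and modified runs can be coupled to agree until an atypical population has been sampled $m$ times. At that moment $E$ has occurred in both. So $E$ has the same probability in both models, and $\mathbb P'(E)\ge1/2$.

Let $\Lambda_{i,t}$ be the likelihood ratio of the first $t$ samples of population $i$, and put $\Lambda_i=\Lambda_{i,N_i\wedge m}$. The density of the observed run under $\mathbb P'$ with respect to $\mathbb Q$ is
$$Z=\prod_i(1-p+p\Lambda_i).$$
Given the run, population $i$ is atypical with probability $p\Lambda_i/(1-p+p\Lambda_i)\le2p\Lambda_i$.

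*Step 2: bound what can be learned by pooling.* Put $V_t=\sum_i\mathbb E_{\mathbb Q}(\Lambda_{i,N_i\wedge t}-1)^2$. Orthogonality of martingale increments gives
$$V_{t+1}-V_t=\chi^2\sum_i\mathbb E_{\mathbb Q}[\Lambda_{i,t}^2;N_i>t]\le2\chi^2\Big(V_t+\sum_i\mathbb Q(N_i>t)\Big).$$
Since $\sum_iN_i\le4T$, it follows that $V_m\le8T\chi^2e^{2m\chi^2}$.

The sum $\sum_i(\Lambda_i-1)$ is the final value of a $\mathbb Q$-martingale with a bounded number of steps, so its mean is zero. Using $u-\log(1+u)\le u^2$ for $u\ge-1/2$, we find
$$\mathbb E_{\mathbb Q}[-\log Z]\le p^2V_m\le\frac{8Te^{3m\chi^2}}{mx^2}\le\frac{8T}{mx^{3/2}} .$$
Suppose for now that $mx^{3/2}\ge256T$. Pinsker's inequality bounds the total variation distance between the two laws of the run by $1/8$. Since $\mathbb Q(Z>2)\le\frac12\mathbb P'(Z>2)$, we obtain $\mathbb P'(Z>2)\le1/4$. Therefore
$$\frac14\le\mathbb P'(E,\ Z\le2)\le4p\sum_i\mathbb E_{\mathbb Q}[\Lambda_i;A_i]. \tag{7}$$

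*Step 3: apply the inequality for one population.* Let all populations other than $i$ be typical, and regard their samples as randomization. Then $(N_i\wedge m,A_i)$ is a sequential test that does not depend on $P$. Its power at $P$ is $\mathbb E_{\mathbb Q}[\Lambda_i;A_i]$.

Average (7) over the prior that Lemma 1 provides for $\mathcal Q_j$, and apply Lemma 2 to each $i$. Since $\sum_i\mathbb Q(I=i)\le1$ and $\omega_m(m)\ge1$,
$$x\le C+C\sum_i\mathbb E_{\mathbb Q}\,\omega_m(N_i\wedge m).$$
If the supposition in Step 2 fails, then $x\le(256T/m)^{2/3}$. In either case,
$$2^jx_j\le CT^{2/3}2^{j/3}+C2^j+C\sum_i\mathbb E_{\mathbb Q}\big[2^j\omega_{2^j}(N_i\wedge2^j)\big].$$
By Theorem 3(a), $2^j\le9T$. The first two terms thus sum over $j$ to at most $CT$. By (4), the last term sums to at most $C\kappa\,\mathbb E_{\mathbb Q}\sum_iN_i\le C\kappa T$. ∎

*Proof of Theorem 3(b).* Part (a), applied to a single alternative, gives $r\le36$. Let
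$$s_j=\sup\{s>0:n(\{r>s\})>2^{j+1}\},$$
with $s_j=0$ if there is no such $s$. By (6), $\mathcal A(r)\le72+\sum_j2^{j+1}s_j$.

Take any finite set of indices $j$ with $s_j>0$. For each, the set $\{r>s_j/2\}$ cannot be tested with $2^{j+1}$ samples. The same is true of some finite subset $\mathcal Q_j$. Indeed, tests on a fixed number of samples form a weak-* compact subset of $L^\infty$ of the null measure, and each error constraint is closed.

Put $x_j=Ts_j/2$. Only finitely many alternatives are involved, and each has finite $\chi^2$. By the definition of $r$, all hypotheses of Lemma 3 hold for large $T$. Hence $\sum_j2^js_j\le C\kappa$ over the chosen indices, and so over all indices. ∎

*Proof of Theorem 3(c).* Consider a $\delta$-reliable procedure with worst-case expected sample size $T<\infty$ on the class. By part (a), $\mathcal P_x$ is empty for $x>36T$.

Let $y_j$ be the supremum of $\{x\ge2:\underline n(x)>6\cdot2^j\}$, or zero if this set is empty. If it is nonempty, choose $x_j\ge y_j/2$ in it. The definition of $\underline n(x_j)$ supplies a set $\mathcal Q_j$ satisfying the hypotheses of Lemma 3. Thus $\sum_j2^jy_j\le C\kappa T$. Finally, integrate the bound
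$$\underline n(x)\le6\cdot\mathbf 1\{x\le36T\}+6\sum_{j\ge0}2^j\mathbf 1\{x\le y_j\}$$
over $x\ge2$. ∎

## Appendix D

**Lemma 4.** *A thread at level $\delta'$ returns a typical population with probability at most $\delta'$. If a new population has its distribution in $\mathcal Q$ with probability $p'>0$, the expected number of votes is at most $C(1/p'+\log(1/\delta'))$, whatever the distributions of the other populations.*

*Proof.* The thresholds lie in $(5/12,1/2]$. By Hoeffding's inequality, a typical $i$th population passes its last stage with probability at most $e^{-2^R}\le\delta'/(i(i+1))$. Summing over $i$ proves the first claim.

A population in $\mathcal Q$ fails stage $k$ with probability at most $e^{-4\cdot2^k}$, so it is returned with probability at least $1/2$. The number $F$ of populations examined therefore satisfies $\mathbb EF\le2/p'$.

Now consider a population with an arbitrary yes probability $q$. To be discarded at stage $k\ge2$, it must pass stage $k-1$ and fail stage $k$. The thresholds of these stages differ by at least $1/(12k^2)$. If $q$ is below their midpoint, apply Hoeffding's inequality to stage $k-1$. Otherwise apply it to stage $k$. In both cases the probability is at most $\exp(-2^k/(8k^4))$.

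Since $\sum_k2^k\exp(-2^k/(8k^4))<\infty$, the expected number of votes spent on discarded populations is at most $C\,\mathbb EF$. The returned population uses at most $C\log(eF(F+1)/\delta')$ votes. Jensen's inequality completes the proof. ∎

**Lemma 5.** *Suppose that, on every instance of a class $\mathcal P$, a routine uses at most $T$ samples in expectation and returns an atypical population with probability at least $1/2$. Then $N^*(\mathcal P,\delta)\le C(T+n_\delta(\mathcal P_2))$.*

*Proof.* Repeat the routine on new populations. Accept the output of run $\ell$ if it passes two independent tests on new samples. The first is the test defining $n_\delta(\mathcal P_2)$. The second is a majority of $C\ell$ votes for $\mathcal P_2$, with false alarm probability at most $2^{-\ell}$ and power at least $3/4$.

On any instance, the error probability is at most $\sum_{\ell\ge1}\delta2^{-\ell}=\delta$. On the class, each run ends the search with probability at least $\frac12\cdot\frac23\cdot\frac34=\frac14$. Run $\ell$ has expected cost at most $T+C\ell\,n_\delta(\mathcal P_2)$, since $n\le n_\delta$. Sum these costs with weights $(3/4)^{\ell-1}$. ∎

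*Proof of Theorem 4.* (a) Run one thread for $\mathcal Q$ at level $\delta$. By Lemma 4, its expected sample size is at most
$$Cn(\mathcal Q)\Big(\frac1{p\,\mu(\mathcal Q)}+\log\frac1\delta\Big).$$
Use $\mu(\mathcal Q)\le1$ and take the infimum over $\mathcal Q$.

(b) Since $\mathcal A(r)\le1$, we have $r\le1$. For each $j\ge0$ with $\mathcal Q_j=\{r\ge2^{-j}\}$ nonempty, run a thread for $\mathcal Q_j$ with period $2^j$ and level $\delta/((j+1)(j+2))$. The levels sum to at most $\delta$. The number of samples taken by tick $t$ is at most
$$t\sum_j2^{-j}n(\mathcal Q_j)\le2t\,\mathcal A(r)\le2t .$$
Given $P$, take the least $j$ with $P\in\mathcal Q_j$, so that $2^j\le2/r(P)$. By Lemma 4, this thread finishes within
$$C2^j\big(1/p+\log(1/\delta)+\log(j+2)\big)$$
ticks in expectation. This proves the bound.

(c) Assume that $0<\mathcal A(\mathcal P)<\infty$, and let $J$ be the largest integer with $\mathcal P_{2^J}$ nonempty. For $1\le j\le J$, run a thread for $\mathcal P_{2^j}$ with period $2^{J-j}$ and level $2^{-j-2}$. The error probability is at most $1/4$. The number of samples taken by tick $t$ is at most
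$$t\,2^{-J}\sum_j2^jn(\mathcal P_{2^j})\le2t\,2^{-J}\mathcal A(\mathcal P).$$
If $P\in\mathcal P_x$ and $2^j\le x<2^{j+1}$, thread $j$ needs at most $C2^j$ votes in expectation, and hence at most $C2^J$ ticks. This routine therefore uses at most $C\mathcal A(\mathcal P)$ samples in expectation. Apply Lemma 5. ∎

## Appendix E

*Proof of Theorem 5.* (a) Thresholding the number of ones shows that $n(\mathcal M)\le C/\lambda$. Run one thread for $\mathcal M$ at level $1/4$, but first sample each population once and discard it if the sample is zero.

Under $\mathrm{Bern}(s)$, the expected number of populations examined is at most $2/(ps)$. As in Lemma 4, each contributes at most $1+(\lambda+ps)C/\lambda$ to the expected cost of discarded populations. The returned population costs $O(\lambda^{-1}\log(1/(ps)))$ in expectation. Letting $p\to0$ gives $r(\mathrm{Bern}(s))\ge cs$.

The total variation distance between $m$ samples of $\mathrm{Bern}(s)$ and of $P_0$ is at most $ms$. So any set containing $\mathrm{Bern}(s)$ has $n\ge1/(3s)$. Hence
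$$\mathcal A(r)\ge c\int_{2\lambda}^{1/2}\frac{ds}s\ge c\log(1/\lambda).$$

(b) For $1\le k\le L$, put
$$a^2=16\log(128H),\qquad b_k=H/2^k,\qquad M_k=\lceil e^{a^2b_k}\rceil .$$
For $2^{k-1}<x\le2^k$, let $\mathcal P_x$ consist of the means $ae_i$ with $i\le M_k$.

On $m$ samples, the uniform mixture of these alternatives has $\chi^2$-divergence $(e^{ma^2}-1)/M_k$ from the null. This is at most $e^{-a^2}$ if $m<b_k$, so $n(\mathcal P_x)\ge b_k$. Conversely, thresholding each of the $M_k$ coordinate averages at $a/2$ shows that $n_{1/4}(\mathcal P_x)\le32b_k$.

Now take one sample from each of $128H$ populations. For a coordinate $i\le M_1$, let $k(i)$ be the largest $k$ with $i\le M_k$. Flag $i$ if at least $32b_{k(i)}$ samples exceed $a/2$ in that coordinate. Return any population that exceeds $a/2$ in a flagged coordinate. On an instance of the class, this routine can fail in only three ways.

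- **A coordinate with mean zero is flagged.** For coordinate $i$, the probability is at most $(128He^{-a^2/8})^{32b_{k(i)}}=e^{-2a^2b_{k(i)}}$. The sum over all coordinates is at most $4e^{-a^2}$.
- **The signal coordinate $i$ is not flagged.** Since $p\ge2^{-k(i)}$, its count is binomial with mean at least $64b_{k(i)}$. By Chernoff's bound, the probability is at most $e^{-8}$.
- **A typical population exceeds $a/2$ in the signal coordinate.** The probability is at most $128He^{-a^2/8}=1/(128H)$.

The routine thus succeeds with probability greater than $1/2$. Lemma 5 gives $N^*(\mathcal P,1/4)\le CH$. ∎
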